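\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\gG}{\Gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title[Maximal independent sets in the Hamming cube]{A short proof of the Kahn--Park theorem on maximal independent sets in the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Park proved that the Hamming cube on $N=2^n$ vertices has
\[(1+o(1))\,2n2^{N/4}\]
maximal independent sets. We give a short, self-contained proof, with relative error at most $N^{-1+o(1)}$.

The main points are a linear stability estimate for induced matchings in the cube and a greedy construction of containers with at most $N/2$ vertices. Together they allow one count to handle the sets far from the main term and those close to it.
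\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and definitions}

This paper gives a new proof of the following theorem of Kahn and Park \cite{KP}. Here $Q_n$ is the Hamming cube of dimension $n$, $N=2^n$, and $\mis(H)$ counts the maximal independent sets (MIS's) of a graph $H$.

\begin{thm}\label{thm:main}
\[\mis(Q_n)\sim 2n2^{N/4}.\]
\end{thm}

\noindent
Our argument bounds the relative error by $2^{-n+O(\log^2 n)}$, where that of \cite{KP} gives $2^{-\omega(n/\log n)}$.

The problem goes back to Duffus, Frankl and R\"odl \cite{DFR}. Ilinca and Kahn \cite{IK} found the asymptotics of the logarithm and conjectured Theorem~\ref{thm:main}, which is the analogue for maximal sets of Korshunov and Sapozhenko's count of all independent sets in $Q_n$ \cite{KS}. The only earlier proof we know, that of \cite{KP}, takes three substantial results as input: a stability version \cite{KPs} of the Hujter--Tuza theorem \cite{HT}, an isoperimetric theorem developed for the purpose \cite{KPi}, and Sapozhenko's container lemma \cite{Sap}. Balogh, Chen and Garcia \cite{BCG} extended that approach to the middle two layers of the cube. The present proof assumes none of these results. Everything it uses, beyond orthogonality of the Fourier characters and Bessel's inequality, is proved below.

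The main term comes from $2n$ \emph{canonical} induced matchings $M^*$, each with $N/4$ edges: any choice of one end from each edge of $M^*$ extends to a unique MIS. To show that other MIS's are rare we attach to each MIS $I$, as in \cite{KP}, an induced matching, say of size $N/4-b$. Step 1 shows that this matching includes all but $O(b\sqrt n)$ edges of some $M^*$, which limits the part of $I$ lying off $M^*$. Step 2 shows that this part seldom has small pieces, other than a few single vertices. Step 3 uses these facts to place $I$ in one of $2^{o(b)}$ sets of size at most $N/2$, each of which contains only $2^{N/4-\Omega(b)}$ such $I$'s.

\mn
\textit{Definitions.}
Throughout, $n$ is large, $d=n-1$, logarithms are to base $2$, and implied constants are absolute. The vertex set of $Q_n$ is $V=\{\pm1\}^n$. We write $x^i$ for $x$ with its $i$th coordinate negated, and $N(A)$ for the set of vertices with a neighbor in $A$. The edge $xx^i$ has \emph{direction} $i$ and \emph{sign} $\prod_{j\neq i}x_j$.

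A matching $M$ is \emph{induced} if its vertex set $V(M)$ spans no other edges. An induced matching of $Q_n$ covers at most two vertices of any $4$-cycle, so has at most $N/4$ edges. A \emph{canonical matching}, always denoted $M^*$, consists of all edges with a given direction and sign. The $2n$ canonical matchings are induced, have size $N/4$, and partition the edges of $Q_n$. Let $\cI$ be the set of MIS's of $Q_n$, and $\cI^*$ the set of those that meet every edge of some $M^*$.

If $I$ is an MIS of a graph $H$, say a matching $M$ of $H$ \emph{fits} $I$ if
\begin{equation}\label{fits}
\text{each edge of $M$ is a component of $H[I\cup V(M)]$.}
\end{equation}
Such an $M$ is induced. Let $m_H(I)$ be the largest size of a matching that fits $I$ (this is the parameter of \cite{KP,KPs}), and for $I\in\cI$ set
\[b(I)=N/4-m_{Q_n}(I).\]

The remaining definitions depend on a choice of $M^*$. Let $Y=V(M^*)$ and $X=V\sm Y$, so $|X|=|Y|=N/2$. The \emph{mate} $x'$ of a vertex $x$ is its neighbor in the direction of $M^*$. Each vertex lies on the same side of the partition $X\cup Y$ as its mate, and has its other $d$ neighbors on the opposite side. For $A\sub X$ put
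\[G(A)=\{e\in M^*: e \text{ has an end in } N(A)\},\qquad g(A)=|G(A)|.\]
Join $x,z\in I\cap X$ when $G(x)\cap G(z)\neq\emptyset$, and call the vertex sets of the resulting components the \emph{clusters} of $I$. Distinct clusters thus have disjoint $G$'s. Say $I$ is \emph{tame for $M^*$} if it has fewer than $n$ singleton clusters and each of its other clusters $A$ has $g(A)>n^3$.

\medskip
Here are the three steps.

\begin{lem}\label{lem:step1}
If $M$ is an induced matching of $Q_n$ with $|M|=N/4-b$, then some $M^*$ satisfies
\[|M^*\sm M|\le 16b\sqrt n.\]
\end{lem}

\noindent
In particular, $b=o(N/\sqrt n)$ forces $M$ to be within $o(N)$ of a canonical matching. This is the best possible form of \cite[Lemma 1.3]{KP}, and was conjectured there.

\begin{lem}\label{lem:step2}
For each $M^*$, the number of $I\in\cI$ that are not tame for $M^*$ is at most $2^{-n+O(\log^2n)}|\cI|$.
\end{lem}

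\begin{lem}\label{lem:step3}
For each $M^*$ and $b$, at most $(0.99)^b\,2^{N/4}$ sets $I\in\cI$ are tame for $M^*$ and satisfy
\begin{equation}\label{range}
b(I)=b\quad\text{and}\quad n^3<g(I\cap X)\le 16b\sqrt n.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $I\in\cI\sm\cI^*$ is tame for every canonical matching. Let $b=b(I)$, let $M$ be a largest matching that fits $I$, and take $M^*$ from Lemma~\ref{lem:step1}. By \eqref{fits} no edge of $G(I\cap X)$ is in $M$, so $g(I\cap X)\le 16b\sqrt n$.

Since $I\notin\cI^*$, it misses an edge $yy'$ of $M^*$. By maximality each of $y,y'$ has a neighbor in $I\cap X$. These neighbors are distinct and lie in one cluster, so tameness gives $g(I\cap X)>n^3$. Thus \eqref{range} holds, and $b>n^{5/2}/16$. Lemmas~\ref{lem:step2} and \ref{lem:step3} now give
\[
|\cI\sm\cI^*|\le 2n\Big(2^{-n+O(\log^2n)}|\cI|+\sum_{b>n^{5/2}/16}(0.99)^b\,2^{N/4}\Big).
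\]
On the other hand, Proposition~\ref{prop:lbd} below gives $|\cI^*|=2n2^{N/4}-O(n^23^{N/8})$. The theorem follows, with the stated error.
\end{proof}

\noindent
\textit{Outline.}
Section~\ref{sec:tools} proves a few tools and Section~\ref{sec:alg} constructs the containers. Sections \ref{sec:step1}--\ref{sec:step3} then carry out the three steps.

The idea of measuring an MIS by an induced matching, and extracting a saving from Hujter--Tuza stability inside a container, is due to Kahn and Park. Balogh, Chen and Garcia also use it, with Sapozhenko-type containers, to improve the lower bound on the size of the matching.

The simplification has two sources. First, Lemma~\ref{lem:step1} is linear in $b$ and valid at every scale. So we need no preliminary count showing that $I$ is near a canonical matching, and no later use of vertex isoperimetry. The lemma is proved by a brief Fourier computation, independently of \cite{KPi} and its recent sharpening in \cite{DIRX}. Second, our containers never have more than $N/2$ vertices, and the saving is taken directly in terms of $b(I)$. This replaces the separate treatment of ``tight'' and ``slack'' components in \cite{KP}, and the further container rounds within each case.

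We end the introduction with the count of $\cI^*$. The bound $3^{N/8}$ is from \cite{KP}.

\begin{prop}\label{prop:lbd}
Exactly $2^{N/4}$ MIS's meet every edge of a given $M^*$. At most $3^{N/8}$ of these also meet every edge of a given canonical matching $M^{**}\neq M^*$.
\end{prop}

\begin{proof}
Let $\tau$ consist of one end of each edge of $M^*$. If $x\in X$ and $y\in Y$ are adjacent, then $\tau$ contains $y$ or $y'$, so $N(\tau)$ contains $x$ or $x'$. Hence $V\sm(\tau\cup N(\tau))$ is a subset of $X$ containing no two mates. It is therefore independent, and $\tau$ lies in exactly one MIS.

For the second assertion we may assume $M^*$ has direction $n$ and $M^{**}$ has direction $n$ or $1$. Split $V$ into $N/8$ copies of $Q_3$ in directions $1,2,n$. Each copy contains an edge of $M^{**}$, of the form $xx'$ or $xx^1$ with $x\in X$. It also contains two edges of $M^*$, one through $x^1$ and one through $x^2$. If $\tau$ includes $(x^1)'$ and $x^2$, then $x,x',x^1\in N(\tau)$ and the edge of $M^{**}$ is missed. So each copy allows at most three choices for $\tau$.
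\end{proof}

\section{Tools}\label{sec:tools}

\subsection{More definitions}

A set $A\sub V$ is \emph{$q$-linked} if it becomes connected when its vertices at distance at most $q$ are joined.

We identify $f:\{\pm1\}^d\to\mathbb R$ with its multilinear extension
\[f(v)=\sum_{S\sub[d]}\hat f(S)\chi_S(v),\qquad \chi_S(v)=\prod_{i\in S}v_i.\]
The $\chi_S$ are orthonormal under uniform measure on $\{\pm1\}^d$, and at points of this cube $\partial_if(v)=v_i(f(v)-f(v^i))/2$. For vectors, $|\cdot|$ is Euclidean length.

\subsection{Step 1 supplies}

Part (c) below is the standard gradient estimate for the noise semigroup. See \cite{BL,IVV} for its role in Poincar\'e inequalities on the cube; the differentiation formula in its proof is the one used in \cite{IVV}.

\begin{prop}\label{prop:h}
Let $f:\{\pm1\}^d\to[-1,1]$ have mean zero, and for $v\in\{\pm1\}^d$ set
\[h(v)=\int_0^1(\nabla f)(\rho v)\,d\rho\in\mathbb R^d.\]
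Then $h_i(v)$ does not depend on $v_i$, and, with $v$ uniform,
\begin{itemize}
\item[(a)] $\E[\nabla f\cdot h]=\E f^2$;
\item[(b)] $|\E h|^2+2\,\E|h-\E h|^2\le1$;
\item[(c)] $|h(v)|\le\pi/2$ for every $v$.
\end{itemize}
\end{prop}

\begin{proof}
We have
\[\partial_if=\sum_{S\ni i}\hat f(S)\chi_{S\sm\{i\}},\qquad h_i=\sum_{S\ni i}\frac{\hat f(S)}{|S|}\chi_{S\sm\{i\}}.\]
So $h_i$ does not involve $v_i$, and the left side of (a) is $\sum_{S\neq\emptyset}\hat f(S)^2=\E f^2$. The left side of (b) is
\[\sum_{|S|=1}\hat f(S)^2+\sum_{|S|\ge2}\frac{2}{|S|}\hat f(S)^2\le \E f^2\le1.\]

For (c), fix $v$ and $\rho\in[0,1)$, and let $y\in\{\pm1\}^d$ have independent coordinates with means $\rho v_i$. The variables $\zeta_i=(y_i-\rho v_i)/\sqrt{1-\rho^2}$ are orthonormal, and multilinearity gives $\E_y[f(y)\zeta_i]=\sqrt{1-\rho^2}\,(\partial_if)(\rho v)$. By Bessel's inequality $|(\nabla f)(\rho v)|\le(1-\rho^2)^{-1/2}$, and this bound integrates to $\pi/2$.
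\end{proof}

\subsection{Step 2 supplies}

These are crude forms of two standard facts. The first is also used in Step 3.

\begin{prop}\label{prop:linked}
For positive integers $k$ and $\ell$, at most $N^k2^{O(\ell\log n)}$ nonempty subsets of $V$ of size at most $\ell$ can be partitioned into at most $k$ sets that are $7$-linked.
\end{prop}

\begin{proof}
Walking around a spanning tree visits all of a $7$-linked set of size $s$ in at most $2s-2$ steps, each changing at most $7$ coordinates. So a set as in the statement is determined by a list of $k$ starting vertices and a word of length $2\ell$ (both padded if necessary). The letters of the word are the $n^{O(1)}$ possible steps and a symbol marking the end of a walk.
\end{proof}

\begin{prop}\label{prop:edges}
Any $s\ge1$ vertices of $Q_n$ span at most $s\log s$ edges.
\end{prop}

\begin{proof}
If $s>1$, some coordinate splits the set into parts of sizes $1\le s_1\le s_2$, with at most $s_1$ edges between them. By induction the number of edges is at most $s_1\log(2s_1)+s_2\log s_2\le s\log s$.
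\end{proof}

\subsection{Step 3 supplies}

The next statement is a weighted form of the stability theorem of \cite{KPs}. As there, we branch on vertices of degree at least $3$. Carrying a weight through the induction removes the need for any further estimates.

\begin{lem}\label{lem:HT}
Let $\gamma=1.4$ and $\theta=\gamma^2/2=0.98$. For any triangle-free graph $H$ on $s$ vertices,
\[Z(H):=\sum_I\theta^{\,m_H(I)}\le\gamma^{s},\]
where $I$ runs over the MIS's of $H$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. If an edge $uv$ is a component of $H$, then $Z(H)=2\theta Z(H-\{u,v\})\le\gamma^s$. So assume there is no such edge.

Let $P,D\sub V(H)$, not both empty, and let $H'=H-(P\cup N(P)\cup D)$. If an MIS $I$ contains $P$ and avoids $D$, then $I\sm P$ is an MIS of $H'$. Since $P$ has no neighbors in $H'$, a matching that fits $I\sm P$ in $H'$ also fits $I$ in $H$, so $m_H(I)\ge m_{H'}(I\sm P)$. These $I$'s therefore contribute at most
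\[Z(H')\le\gamma^{\,s-|P\cup N(P)\cup D|}\]
to $Z(H)$. We apply this in whichever of the following cases occurs.
\begin{itemize}
\item Some $v$ is isolated. Every $I$ contains $v$, so $Z(H)\le\gamma^{s-1}$.
\item Some $v$ has degree at least $3$. Splitting according to whether $v\in I$ gives $Z(H)\le(\gamma^{-4}+\gamma^{-1})\gamma^s$.
\item Some $v$ of degree $1$ has a neighbor $u$ of degree $2$. Every $I$ contains $v$ or $u$, so $Z(H)\le(\gamma^{-2}+\gamma^{-3})\gamma^s$.
\item All degrees are $2$. Having no triangles, $H$ contains a path $tuvw$ on four vertices. Every $I$ contains $u$, or $v$, or both $t$ and $w$, so $Z(H)\le(2\gamma^{-3}+\gamma^{-4})\gamma^s$.
\end{itemize}
Each factor in parentheses is less than $0.99$.
\end{proof}

\section{Algorithm}\label{sec:alg}

Fix $M^*$. For $A\sub X$ let $\gG(A)=N(A)\cap Y$, the neighborhood of $A$ in the $d$-regular bipartite graph formed by the edges between $X$ and $Y$. Our containers are the sets
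\[
C(T,T',\psi)=\{x\in X:|\gG(x)\sm\gG(T')|\le\psi\}\cup(Y\sm\gG(T)).
\]

\begin{lem}\label{lem:cont}
Let $I$ be independent, with $J:=I\cap X\neq\emptyset$ and $|\gG(J)|\le u$. There are $T'\sub T\sub J$ and $\psi\in\{0,\ldots,d\}$ such that
\begin{itemize}
\item[(a)] $|T|=O(u\log n/n)$;
\item[(b)] $\gG(x)\cap\gG(T)\neq\emptyset$ for every $x\in J$;
\item[(c)] $C(T,T',\psi)$ contains $I$ and has at most $N/2$ vertices.
\end{itemize}
\end{lem}

The greedy step below is Sapozhenko's \cite{Sap} (see \cite{Gal} for an exposition), and the advantage of using several degree thresholds is exploited in \cite{KP,JMP}. Our variation is to read off the two halves of the container at different times, chosen so that further progress in $Y$ pays for all of the excess in $X$.

\mn
\textbf{[Algorithm]} Start with $T_0=\emptyset$. For $j=0,1,\ldots$, set
\[F_j=\gG(T_j),\qquad\psi_j=\max_{x\in J}|\gG(x)\sm F_j|,\]
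and let $T_{j+1}=T_j\cup\{x\}$ for some $x\in J$ attaining the maximum.

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $r=\lceil4u/d\rceil$; as $u\ge d$, we have $r\le 5u/d$. The $\psi_j$ are nonincreasing and $|F_{j+1}|=|F_j|+\psi_j$, so
\begin{equation}\label{growth}
|F_j|+r\psi_{j+r}\le|F_{j+r}|\le u\qquad\text{for all $j\ge0$.}
\end{equation}
In particular $\psi_r\le d/4$. Since the $\psi_j$ are nonnegative integers, there is a $j\in\{r,2r,\ldots,\lceil\log d\rceil r\}$ with
\begin{equation}\label{stall}
\psi_{j+r}\ge\psi_j/2.
\end{equation}
(Otherwise $\psi_{\lceil\log d\rceil r}$ would lie strictly between $0$ and $1$.) Take $T'=T_j$, $T=T_{j+r}$ and $\psi=\psi_j$. Then (a) is clear, and (b) holds because $\psi<d$.

Let $S=\{x\in X:|\gG(x)\sm F_j|\le\psi\}$, so that the container is $S\cup(Y\sm F_{j+r})$. It includes $I$, since $J\sub S$ and $I\cap\gG(J)=\emptyset$. Counting edges between $S$ and $F_j$ gives $(d-\psi)|S|\le d|F_j|$. With \eqref{stall} and \eqref{growth} this yields
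\[
|S|\le|F_j|+\frac{\psi u}{d-\psi}\le|F_j|+\frac{r\psi}2\le|F_{j+r}|,
\]
so the container has at most $|Y|=N/2$ vertices.
\end{proof}

\section{Proof of Lemma~\ref{lem:step1}}\label{sec:step1}

Choose $M^*$ with $|M\cap M^*|$ as large as possible, and write $|M^*\sm M|=\eta N/4$. Since $|M|\le|M^*|$, we also have $|M\sm M^*|\le\eta N/4$. So one of the $d$ directions other than that of $M^*$, say direction $n$, is used by $p\le\eta N/(4d)$ edges of $M$.

We project along this direction (\cite{KP} similarly projects along two rarely used directions). For $v\in\{\pm1\}^d$, call $\{(v,1),(v,-1)\}$ the \emph{fiber} over $v$, and set
\[f(v)=\sum\{x_1x_2\cdots x_n: x\in V(M)\text{ is in the fiber over }v\}.\]
The two ends of any edge have opposite values of $x_1\cdots x_n$. Hence $\E f=0$; moreover $f(v)=\pm1$ if the fiber contains exactly one vertex of $V(M)$, and $f(v)=0$ otherwise. As $M$ is induced, exactly $p$ of the $N/2$ fibers lie in $V(M)$. As $|V(M)|=N/2-2b$, exactly $p+2b$ fibers miss $V(M)$. Therefore $W:=f^{-1}(0)$ has measure
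\begin{equation}\label{delta}
\delta=4(p+b)/N\le\eta/d+4b/N.
\end{equation}

Define a vector field $a$ by setting $a_i(v)=\partial_if(v)$ if $f(v)f(v^i)=-1$, and $a_i(v)=0$ otherwise. We will estimate $\E[a\cdot h]$ in two ways, with $h$ as in Proposition~\ref{prop:h}.

\mn
\emph{Lower bound.}
We have $|\partial_if(v)-a_i(v)|\le(\mathbf 1_W(v)+\mathbf 1_W(v^i))/2$. Since $h_i(v)=h_i(v^i)$, Cauchy--Schwarz and Proposition~\ref{prop:h}(c) give
\[
\E[(\nabla f-a)\cdot h]\le\E\Big[\mathbf 1_W\sum_i|h_i|\Big]\le\frac\pi2\,\delta\sqrt d.
\]
By Proposition~\ref{prop:h}(a) we have $\E[\nabla f\cdot h]=1-\delta$, so (for large $d$)
\begin{equation}\label{lower}
\E[a\cdot h]\ge1-2\delta\sqrt d.
\end{equation}

\mn
\emph{Upper bound.}
Suppose $a_i(v)\neq0$, and let $x$ be the unique vertex of $V(M)$ over $v$. Since $f(v^i)=-f(v)$, the vertex of $V(M)$ over $v^i$ is $x^i$. Thus $xx^i\in M$, and $a_i(v)=v_if(v)=\prod_{j\neq i}x_j$ is the sign of this edge.

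It follows, $M$ being a matching, that each $a(v)$ is either $0$ or a signed standard basis vector $\sigma e_i$. Furthermore, $a$ takes the value $\sigma e_i$ at no more than two points for each edge of $M$ with direction $i$ and sign $\sigma$. By the choice of $M^*$ there are at most $(1-\eta)N/4$ such edges, so $\pr(a=\sigma e_i)\le1-\eta$. Consequently
\[
\E|a|^2\le1\quad\text{and}\quad|\E a|^2\le\sum_{i,\sigma}\pr(a=\sigma e_i)^2\le1-\eta.
\]
Using Proposition~\ref{prop:h}(b), we obtain
\begin{align*}
\E[a\cdot h]&=\E a\cdot\E h+\E[(a-\E a)\cdot(h-\E h)]\\
&\le\tfrac12|\E a|^2+\tfrac12|\E h|^2+\tfrac14\E|a-\E a|^2+\E|h-\E h|^2\\
&\le\tfrac12+\tfrac14\E|a|^2+\tfrac14|\E a|^2\\
&\le1-\eta/4.
\end{align*}

\medskip
Comparing this with \eqref{lower} and using \eqref{delta} gives
\[\eta/4\le2\eta/\sqrt d+8b\sqrt d/N.\]
For $d\ge256$ the first term on the right is at most $\eta/8$, whence $\eta N/4\le16b\sqrt d$. \qed

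\section{Proof of Lemma~\ref{lem:step2}}\label{sec:step2}

Fix $M^*$ and let $I$ be uniform in $\cI$. The lemma rests on a Peierls-type switching, in which we erase some clusters and make new choices on the edges of $M^*$ that this frees.

\begin{prop}\label{prop:switch}
For any $A\sub X$,
\[\pr(\text{$A$ is a union of clusters of $I$})\le2^{-g(A)}.\]
\end{prop}

\begin{proof}
Let $U=V(G(A))$ and $R=U\cup N(U)$. Then $R\cap Y=U$, $A\sub R$, and $R$ is closed under taking mates, so
\begin{equation}\label{closed}
N(A\cup U)\sub R.
\end{equation}

Suppose $A$ is a union of clusters of $I$. Any vertex of $I\cap X$ with a neighbor in $U$ is then in $A$. If $y\in U\sm N(A)$, then $y'\in N(A)$, so $y$ has no neighbor in $I$ and must belong to $I$. Thus
\begin{equation}\label{inside}
I\cap R=A\cup(U\sm N(A)).
\end{equation}

Let $\tau$ be any of the $2^{g(A)}$ sets consisting of one end of each edge of $G(A)$. The set $(I\sm R)\cup\tau$ is independent; extend it to an MIS $I_\tau$. By \eqref{closed} and \eqref{inside}, every vertex outside $R\cup I$ has a neighbor in $I\sm R$, so $I_\tau\sm R=I\sm R$. Together with \eqref{inside}, this shows that $I_\tau$ determines $I$. It also determines $\tau=I_\tau\cap U$. So $(I,\tau)\mapsto I_\tau$ is an injection into $\cI$, as required.
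\end{proof}

A union $A$ of $n$ singleton clusters has $g(A)=dn$. Since $|X|=2^d$, the probability that $I$ has at least $n$ singleton clusters is at most
\[\binom{2^d}{n}2^{-dn}\le1/n!\le2^{-n}.\]

Now consider a non-singleton cluster $A$, with $g(A)=g\le n^3$. When mates are identified, $Q_n$ becomes $Q_d$ and $G(x)$ becomes the neighborhood of the image of $x$. Two vertices of $A$ have distinct images, which have at most two common neighbors; so $g\ge2d-2$.

Regularity gives $|A|\le|\gG(A)|\le2g$, and $A\cup\gG(A)$ spans at least $d|A|$ edges. Hence $|A|\le4g\log(4g)/d=O(g\log n/n)$ by Proposition~\ref{prop:edges}. Clusters are $3$-linked, so by Proposition~\ref{prop:linked} there are at most $N2^{O(g\log^2n/n)}$ possibilities for $A$. By Proposition~\ref{prop:switch}, the probability that $I$ has such a cluster is at most
\[
\sum_{g=2d-2}^{n^3}N\,2^{-g(1-O(\log^2n/n))}\le2^{-n+O(\log^2n)}.
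\]
The two bounds together prove the lemma. \qed

\section{Proof of Lemma~\ref{lem:step3}}\label{sec:step3}

Fix $M^*$ and $b$, and set $u=32b\sqrt n$. Let $I$ be tame for $M^*$ and satisfy \eqref{range}, and put $J=I\cap X$. Then $J\neq\emptyset$, $|\gG(J)|\le2g(J)\le u$ and $u>2n^3$. By tameness, the number of clusters of $I$ is at most
\[n+g(J)/n^3\le u/n^2.\]
Take $T,T',\psi$ from Lemma~\ref{lem:cont}, and let $C=C(T,T',\psi)$. We count first the possibilities for $C$ and then those for $I$ given $C$.

Each cluster $A$ is $3$-linked, and by Lemma~\ref{lem:cont}(b) each of its vertices shares a neighbor in $Y$ with a vertex of $T$, necessarily one in $A$. So $T\cap A$ is $7$-linked. By Lemma~\ref{lem:cont}(a) and Proposition~\ref{prop:linked}, the number of possible $T$'s is at most
\[N^{u/n^2}\,2^{O(u\log^2n/n)}=2^{O(u\log^2n/n)}.\]
Given $T$ there are at most $n2^{|T|}$ choices for $(T',\psi)$. So the number of possible $C$'s is also at most
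\begin{equation}\label{cost}
2^{O(u\log^2n/n)}=2^{O(b\log^2n/\sqrt n)}.
\end{equation}

Fix $C$ and let $H=Q_n[C]$. By Lemma~\ref{lem:cont}(c), $H$ has at most $N/2$ vertices and each $I$ assigned to $C$ is an MIS of $H$. A matching that fits $I$ in $H$ also fits $I$ in $Q_n$, so $m_H(I)\le N/4-b$. Each such $I$ thus contributes at least $\theta^{N/4-b}$ to $Z(H)$, and Lemma~\ref{lem:HT} bounds their number by
\begin{equation}\label{gain}
\theta^{\,b-N/4}\gamma^{N/2}=(0.98)^b\,2^{N/4}.
\end{equation}
For large $n$ the product of \eqref{cost} and \eqref{gain} is at most $(0.99)^b\,2^{N/4}$. \qed

\end{document}
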